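\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the multiplicity bound $2k-3$]{A short proof of the bound $2k-3$ on eigenvalue multiplicities for spheres and plane domains}
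\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k\ge3$, the $k$th eigenvalue of a Schr\"odinger operator on a Riemannian sphere, or on a smooth bounded plane domain, has multiplicity at most $2k-3$. This bound goes back to two papers of 1999. B\'erard and Helffer proved it in detail for spheres and simply connected domains, and obtained $2k-2$ for domains with holes. We give a short proof of the bound $2k-3$ which is the same for the Dirichlet, Neumann and Robin conditions and for any number of holes. It rests on one observation: the nonzero members of a two-dimensional space of eigenfunctions cannot all have $k\ge3$ nodal domains with a tree as adjacency graph. This gives the bound $2k-2$ at once (Section~3). In case of equality, it allows us to fill in the holes and to construct a nowhere vanishing vector field on the sphere (Section~4).
\end{abstract}

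\maketitle

\section{Introduction and Survey of Earlier Results}\label{S-intro}

\subsection{Introduction}

This paper deals with the eigenvalues of a Schr\"odinger operator $-\Delta+V$ on a compact connected Riemannian surface $(M,g)$ of genus zero, that is, on a sphere with finitely many holes, possibly none. The closure of a smooth bounded plane domain is such a surface. All data are real and $C^\infty$ up to the boundary, and each boundary component carries the Dirichlet, the Neumann or an $h$-Robin condition. The eigenvalues
\[
\lambda_1<\lambda_2\le\lambda_3\le\cdots
\]
are numbered from $1$, and $\mult(\lambda_k)$ is the dimension of the eigenspace of $\lambda_k$.

For $k\ge3$, B\'erard and Helffer \cite[Theorem~1.1]{BH} prove that $\mult(\lambda_k)\le 2k-2$ on every smooth bounded plane domain, and that $\mult(\lambda_k)\le2k-3$ if the domain is simply connected. Our aim is a short proof of the following statement. It contains both assertions, as well as the bound for spheres \cite{HHN}, \cite[Theorem~3.1]{BH}.

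\begin{theorem}\label{T-main}
In the above setting, $\mult(\lambda_k)\le 2k-3$ for every $k\ge3$.
\end{theorem}

By Courant's theorem, Theorem~\ref{T-main} follows from a statement about nodal domains.

\begin{theorem}\label{T-nodal}
Let $k\ge3$, and let $U$ be a linear subspace of an eigenspace. If every nonzero $u\in U$ has at most $k$ nodal domains, then $\dim U\le 2k-3$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Our contribution is mainly the proof. As a bound in terms of the index of the eigenvalue, $2k-3$ has recently been improved by Chen, Long and Zhang \cite{CLZ}, see below.
\item For the Dirichlet problem in the plane, Theorem~\ref{T-nodal} is stated in \cite[Theorem~B]{HMN}. Berdnikov \cite[Section~4]{Berd} showed that the argument given there does not cover domains with holes. We know of no earlier proof of Theorem~\ref{T-nodal} for such domains.
\end{enumerate}
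\end{remarks}

Section~\ref{S-pre} recalls classical facts, with their proofs. The bound $2k-2$ is obtained in Section~\ref{S-2k2} and the bound $2k-3$ in Section~\ref{S-2k3}. Section~\ref{S-conc} compares our steps with those of \cite{BH}.

\subsection{Survey of earlier results}

The first universal bounds on multiplicities are due to Cheng \cite{Cheng} and Besson \cite{Bess}. Table~\ref{Tab-1} lists the later results in genus zero which concern us.

\begin{table}[htb]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Reference & Setting & Bound for $k\ge3$\\
\hline
Nadirashvili \cite{Nadi} & spheres, plane domains & $2k-1$\\
\hline
M.~and T.~Hoffmann-Ostenhof, & spheres & $2k-3$\\
Nadirashvili \cite{HHN} & & \\
\hline
T.~Hoffmann-Ostenhof, Michor, & plane domains, Dirichlet & $2k-3$ (with a gap\\
Nadirashvili \cite{HMN} & & if there are holes)\\
\hline
B\'erard, Helffer \cite{BH} & plane domains & $2k-2$\\
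 & simply connected plane domains & $2k-3$\\
\hline
Chen, Long, Zhang \cite{CLZ} & spheres; plane domains with & $k$ (sharp)\\
 & $V=0$ and $h$ constant & \\
\hline
\end{tabular}
\smallskip
\caption{Upper bounds for $\mult(\lambda_k)$ in genus zero}\label{Tab-1}
\end{table}

We know of two earlier routes to the bound $2k-3$ for plane domains. The first was sketched in \cite{HMN} and completed in \cite[Chapter~5]{BH}. It attaches to each point $x$ the eigenfunction which vanishes to the highest order at $x$, and computes how the nodal arcs at $x$ turn when $x$ travels along the boundary. This requires a classification of nodal patterns and a study of the transitions between them. It uses simple connectivity.

The second route is contained in \cite{CLZ}. By Proposition~2.2 of that paper, the multiplicity of an eigenvalue of the Laplacian in a plane domain, and the number of eigenvalues below it, can be reproduced exactly by a smooth Schr\"odinger operator on the sphere. The proof combines a norm-resolvent approximation with a perturbation argument based on a Schur complement and Brouwer's theorem. One then applies \cite{HHN}, whatever the number of holes. The sharp bound of \cite{CLZ} needs further arguments, and takes the case $k=3$ of \cite{HHN} as an input.

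Our proof does not classify nodal patterns and does not perturb the operator. The sphere is a special case of it and is not used as an input. The ingredients, and their origins, are as follows.
\begin{enumerate}[(i)]
\item Courant's theorem, Euler's formula and eigenfunctions with prescribed zeros are combined as in \cite{Cheng,Bess,Nadi}. Boundary components are collapsed to points as in \cite{FS,Berd,BH}.
\item The family of eigenfunctions parametrized by the points of $M$, and the proof of its continuity at the boundary (Lemma~\ref{L-cont}), come from \cite[Lemma~3.8]{HMN}; see also \cite[Section~5.8]{BH}.
\item The final contradiction comes from a vector field, as in \cite{Nadi,HHN}. On surfaces of higher genus, Berdnikov \cite{Berd} extends such a field across the holes by means of noncontractible nodal loops, which do not exist here.
\item Three steps appear to be new. Lemma~\ref{L-pencil} replaces Besson's rotating function argument \cite{Bess}. Lemma~\ref{L-caps} fills in the holes. Lemma~\ref{L-top} builds the vector field from two nodal domains instead of nodal arcs. For the second eigenvalue, nodal domains were already followed over families of eigenfunctions by S\'evennec \cite{Sev}.
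\end{enumerate}

\section{Prerequisites on Eigenfunctions}\label{S-pre}

\subsection{Definitions, notation and preliminary results}

We regard $M$ as a subset of the unit sphere $\bS^2\subset\R^3$; the metric $g$ is unrelated to the round one. We write $\Omega$ for the interior of $M$ and $\Gamma_1,\dots,\Gamma_b$ ($b\ge0$) for the components of $\partial M$. The \emph{holes} are the disjoint closed discs $B_i$ such that $\partial B_i=\Gamma_i$ and $\bS^2\setminus\Omega=B_1\cup\dots\cup B_b$.

An \emph{eigenfunction} is a real nonzero solution of $(-\Delta+V)u=\lambda u$ which satisfies, on each $\Gamma_i$, either $u=0$ or $\partial_nu=hu$. Here $n$ is the inner normal, and the Neumann condition is the Robin condition with $h=0$. The associated quadratic form is
\[
Q(f)=\int_M\bigl(|df|^2+Vf^2\bigr)+\int_{\partial M}hf^2,
\]
defined on the functions in $H^1(M)$ which vanish on the Dirichlet components. Eigenfunctions are smooth on $M$, so convergence in an eigenspace implies convergence of all derivatives.

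The \emph{trace} $\breve u$ of $u$ is $\partial_nu$ on the Dirichlet components and $u$ on the others. The \emph{nodal set} $\cZ(u)$ is the closure in $M$ of $\{x\in\Omega\mid u(x)=0\}$. The \emph{nodal domains} are the components of $\Omega\setminus\cZ(u)$, and $\kappa(u)$ is their number. A zero $x\in\Omega$ is \emph{regular} if $du(x)\ne0$, and \emph{critical} otherwise.

Each $x\in M$ is the centre of an isothermal coordinate $z=s+it=re^{i\omega}$, in which $M$ is given by $t\ge0$ if $x\in\partial M$. (At a boundary point, extend $g$, take isothermal coordinates, and apply the Riemann mapping theorem, which is smooth up to smooth boundaries \cite{BK}.) In this coordinate the equation reads $\Delta_0u=qu$, with $\Delta_0$ the flat Laplacian, and the Robin condition reads $\partial_tu=\tilde h(s)u$. The functions $q$ and $\tilde h$ are smooth.

We shall use the unique continuation theorem \cite{Aron}: \emph{if a $C^2$ function on a connected open subset of $\R^2$ satisfies $|\Delta_0u|\le C(|u|+|\nabla u|)$ and vanishes to infinite order at one point, then it vanishes identically.}

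\begin{lemma}\label{L-area}
Let $u$ be an eigenfunction with eigenvalue $\lambda$.
\begin{enumerate}[(i)]
\item \emph{(Courant \cite{Cour})} If $\lambda=\lambda_k$, then $\kappa(u)\le k$.
\item Every nodal domain of $u$ has area at least $c$, where $c>0$ depends only on the eigenvalue problem and on $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D$ is a nodal domain, then $u_D=u\mathbf 1_D$ is Lipschitz and lies in the domain of $Q$. Testing the equation against it gives $Q(u_D)=\lambda\|u_D\|_{L^2}^2$.

(i) Given $k+1$ nodal domains, some nonzero combination $f$ of $u_{D_1},\dots,u_{D_k}$ is orthogonal to the first $k-1$ eigenfunctions. Since $Q(f)=\lambda_k\|f\|^2_{L^2}$, it is an eigenfunction. It vanishes on $D_{k+1}$, which contradicts unique continuation.

(ii) By the trace inequality, $\|u_D\|_{H^1}\le C\|u_D\|_{L^2}$. The Sobolev and H\"older inequalities then give $\|u_D\|_{L^4}\le C'\|u_D\|_{L^2}\le C'|D|^{1/4}\|u_D\|_{L^4}$.
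\end{proof}

\subsection{Local structure of eigenfunctions}

The next proposition is classical. For the reflection argument in its proof, see \cite{Melas} and \cite[Section~2.4]{BH}.

\begin{proposition}\label{P-local}
Let $u$ be an eigenfunction and let $x\in M$.
\begin{enumerate}[(i)]
\item The Taylor series of $u$ at $x$ is not zero. Its lowest term, of degree $\ell\ge0$, is harmonic. This term is a multiple of $\operatorname{Im}z^\ell$ at a Dirichlet boundary point, and of $\operatorname{Re}z^\ell$ at a Robin boundary point.
\item Define the \emph{index} $\nu(u,x)$ to be $2\ell$ if $x\in\Omega$, $\ell-1$ at a Dirichlet boundary point, and $\ell$ at a Robin boundary point. For small $r$, the restriction of $u$ to the circle or closed half-circle $\{|z|=r\}$ has only simple zeros, and $\nu(u,x)$ of them lie in $\Omega$. As $r$ varies, these zeros describe $\nu(u,x)$ smooth arcs ending at $x$.
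\item If $x\in\partial M$, then $\nu(u,x)$ is the order of vanishing of $\breve u$ at $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
At interior points, $u$ vanishes to finite order by unique continuation. At a boundary point, take the odd extension of $u$ across $t=0$ in the Dirichlet case, and the even extension of $e^{-t\tilde h(s)}u$ in the Robin case. The extension is $C^2$, and unique continuation applies to it.

The rest of (i) follows by taking the lowest terms in the equation and in the boundary condition, and (iii) follows from (i). By Taylor's formula, $r^{-\ell}u(re^{i\omega})$ is smooth in $(r,\omega)$ up to $r=0$. For $r=0$ it is a nonzero combination of $\cos\ell\omega$ and $\sin\ell\omega$, whose zeros are simple. The implicit function theorem gives (ii).
\end{proof}

\subsection{Euler's formula for nodal sets}

Collapsing each $\Gamma_i$ to a point turns $M$ into a topological sphere $\widehat M$. Thus a point $v\in\widehat M$ is either a point of $\Omega$ or one of the curves $\Gamma_i$. We set
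\[
\nu(u,\Gamma_i)=\sum_{y\in\Gamma_i}\nu(u,y).
\]
This is the number of zeros, with multiplicities, of the function $\breve u$ on the circle $\Gamma_i$. Hence $\nu(u,v)$ is \emph{even} for every $v\in\widehat M$.

By Proposition~\ref{P-local} and compactness, the image $\widehat\cZ$ of $\cZ(u)$ in $\widehat M$ is a finite graph, some of whose components may be circles. Each $v\in\widehat\cZ$ has degree $\nu(u,v)\ge2$. The faces of $\widehat\cZ$ are the nodal domains, up to finitely many points. If $b_0$ denotes the number of components, Euler's formula reads
\begin{equation}\label{E-euler}
\kappa(u)=1+b_0(\widehat\cZ)+\sum_{v\in\widehat\cZ}\Bigl(\frac{\nu(u,v)}2-1\Bigr).
\end{equation}

\section{The Estimate $\mult(\lambda_k)\le 2k-2$ for $k\ge3$}\label{S-2k2}

The following assumptions are in force in Sections~\ref{S-2k2} and~\ref{S-2k3}.

\begin{assumptions}\label{A-1}
We are given $k\ge3$ and a linear subspace $U$ of an eigenspace, such that $\kappa(u)\le k$ for all nonzero $u\in U$. We put $N=2k-2$.
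\end{assumptions}

\subsection{Saturated eigenfunctions}

\begin{definitions}
Let $0\ne u\in U$.
\begin{enumerate}[(i)]
\item Two nodal domains of $u$ are \emph{neighbours} if they lie on the two sides of $\cZ(u)$ at some regular zero. This defines a simple graph $G(u)$ whose vertices are the nodal domains.
\item We denote by $\cT$ the set of those $u$ for which $G(u)$ is a tree with $k$ vertices.
\item We say that $u$, or the line $\R u$, is \emph{saturated} at $v\in\widehat M$ if $\nu(u,v)\ge N-1$.
\end{enumerate}
\end{definitions}

\begin{lemma}\label{L-sat}
If $u$ is saturated at $v$, then $\widehat\cZ$ consists of $k-1$ loops which meet only at $v$. Moreover, $u\in\cT$, and the closure in $M$ of every nodal domain of $u$ meets $v$.
\end{lemma}

\begin{proof}
By parity $\nu(u,v)\ge N$, so \eqref{E-euler} gives $\kappa(u)\ge1+1+(k-2)=k$. Equality must hold. Therefore $\widehat\cZ$ is connected, $v$ has degree $N$, and all other points of $\widehat\cZ$ have degree $2$. This is the first assertion. The boundary of a face is a union of loops, so it contains $v$.

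The graph $G(u)$ has $k$ vertices. It has at most $k-1$ edges, because each loop borders the same two faces along its whole length. It is connected, because $\Omega$ stays connected when the finitely many critical zeros are removed. Hence it is a tree.
\end{proof}

\subsection{Stability of nodal domains}

\begin{lemma}\label{L-stab}
Let $u\in\cT$, with nodal domains $D_1,\dots,D_k$, and let $K_j\subset D_j$ be nonempty compact sets. If $u'\in\cT$ is close enough to $u$, then its nodal domains can be numbered $D_1',\dots,D_k'$ so that $K_j\subset D_j'$. The map $D_j\mapsto D_j'$ is an isomorphism from $G(u)$ to $G(u')$.
\end{lemma}

\begin{proof}
For each edge of $G(u)$, choose a short segment which joins the two domains through a regular zero, and along which the derivative of $u$ does not vanish. Enlarge the $K_j$ so that they are connected, contain the ends of these segments, and cover $\Omega$ up to a set of area less than the constant $c$ of Lemma~\ref{L-area}.

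If $u'$ is close to $u$, it has the sign of $u$ on each $K_j$, so $K_j$ lies in a nodal domain $D_j'$ of $u'$. By Lemma~\ref{L-area}, every nodal domain of $u'$ meets some $K_j$, and is therefore one of the $D'_j$. Since $\kappa(u')=k$, the $D_j'$ are distinct. On each segment $u'$ has exactly one zero, which is regular, so every edge of $G(u)$ gives an edge of $G(u')$. Both graphs have $k-1$ edges.
\end{proof}

\subsection{Two-dimensional spaces of eigenfunctions}

The next lemma is the key to the proof.

\begin{lemma}\label{L-pencil}
There is no two-dimensional subspace $W\subset U$ with $W\setminus\{0\}\subset\cT$.
\end{lemma}

\begin{proof}
Assume that $W$ is such a subspace. Take $0\ne u\in W$ and a leaf $D$ of the tree $G(u)$. We may assume that $u>0$ in $D$. Some nonzero $w\in W$ vanishes at a point of $D$, and it is linearly independent of $u$. By Proposition~\ref{P-local}, $w$ has a regular zero in $D$. Hence there are points $p_+,p_-\in D$, with $\pm w(p_\pm)>0$, which lie in \emph{neighbouring} nodal domains $D_+,D_-$ of $w$.

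For $0\le\theta\le1$, the function $(1-\theta)u\pm\theta w$ belongs to $\cT$ and is positive at $p_\pm$. By Lemma~\ref{L-stab}, the number of neighbours of its nodal domain containing $p_\pm$ is locally constant in $\theta$. This number is $1$ for $\theta=0$, hence also for $\theta=1$. Thus $D_+$ and $D_-$ are both leaves of $G(w)$. A tree with two adjacent leaves has only two vertices, whereas $k\ge3$.
\end{proof}

\subsection{Eigenfunctions with prescribed singular points}

For $x\in M$, let
\[
W_x=\{0\}\cup\{0\ne u\in U\mid\nu(u,x)\ge N-1\}.
\]
If $\Gamma$ is a boundary component and $\by=(y_1,\dots,y_m)\in\Gamma^m$, let $W(\by)$ be the space of those $u\in U$ whose trace vanishes at each $y\in\Gamma$ to order at least $\#\{j\mid y_j=y\}$. Each additional point imposes one linear condition. By Proposition~\ref{P-local}\,(iii), for $y\in\Gamma$ we have $W_y=W(y,\dots,y)$, with $N-1$ entries.

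\begin{proposition}\label{P-lines}
For $x\in M$ and $\by\in\Gamma^{N-1}$, the sets $W_x$ and $W(\by)$ are linear subspaces of $U$, of codimension at most $N-1$ and of dimension at most $1$. In particular, $\dim U\le N=2k-2$.
\end{proposition}

\begin{proof}
The bound on the codimension is clear for $W(\by)$. If $x\in\Omega$, then $W_x$ consists of the functions which vanish to order at least $k-1$ at $x$. By Proposition~\ref{P-local}\,(i), it is obtained by cancelling successively a harmonic homogeneous polynomial of each degree $0,1,\dots,k-2$. This takes at most $1+2(k-2)=N-1$ linear conditions.

The nonzero elements of $W_x$, for $x\in\Omega$, are saturated at $x$, and those of $W(\by)$ are saturated at $\Gamma$. Lemmas~\ref{L-sat} and~\ref{L-pencil} give the bound on the dimension.
\end{proof}

\section{The Estimate $\mult(\lambda_k)\le 2k-3$ for $k\ge3$}\label{S-2k3}

It remains to exclude equality in Proposition~\ref{P-lines}. We argue by contradiction.

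\begin{assumptions}\label{A-2}
In addition to Assumptions~\ref{A-1}, $\dim U=N$.
\end{assumptions}

By Proposition~\ref{P-lines}, the spaces $W_x$, $x\in M$, and $W(\by)$, $\by\in\Gamma^{N-1}$, are now lines, which we view as points of the projective space $\bP(U)$. We shall extend $x\mapsto W_x$ continuously to all of $\bS^2$, and then deduce from it a unit vector field. When $M=\bS^2$, nothing has to be extended.

\subsection{Continuity of the map $x\mapsto W_x$}

\begin{lemma}\label{L-cont}
Under Assumptions~\ref{A-2}, the maps $\Gamma^{N-1}\ni\by\mapsto W(\by)$ and $M\ni x\mapsto W_x$ are continuous.
\end{lemma}

\begin{proof}
Since $\bP(U)$ is compact, it suffices to check that the conditions which define these lines pass to the limit. For $W(\by)$, and hence for $W_x$ along $\partial M$, this follows from Rolle's theorem. For $W_x$ in $\Omega$ it is obvious. There remains the case of points $x_j\in\Omega$ tending to $x\in\partial M$, with functions $u_j\in W_{x_j}$ tending to $u\ne0$. We must show that $\nu(u,x)\ge N-1$.

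Choose a half-disc $H=\{|z|\le r,\ t\ge0\}$ at $x$, of area less than $c$, such that Proposition~\ref{P-local}\,(ii) holds for $u$ on its half-circle. For large $j$, the point $x_j$ is interior to $H$. Moreover, $u_j$ has exactly $\nu(u,x)$ zeros on the open half-circle, because simple zeros are stable. (In the Dirichlet case, the two end points are zeros of every $u_j$.)

By Lemma~\ref{L-sat}, $x_j$ is the only critical zero of $u_j$ in $\Omega$. Follow each of the $N$ nodal arcs issuing from $x_j$ until it returns to $x_j$ or reaches $\partial H$. Suppose that one arc returns to $x_j$, or that two arcs end at the same point, or that two arcs end on the diameter. These arcs, with a piece of the diameter in the last case, would enclose a nodal domain of $u_j$ inside $H$, contrary to Lemma~\ref{L-area}. Hence at least $N-1$ arcs end at distinct points of the open half-circle, and $\nu(u,x)\ge N-1$.
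\end{proof}

\subsection{Extension of the map $x\mapsto W_x$ to the holes}

\begin{lemma}\label{L-caps}
Under Assumptions~\ref{A-2}, the map $\Gamma_i\ni y\mapsto W_y$ has a continuous extension $B_i\ni x\mapsto W_x\in\bP(U)$ such that every $W_x$ is saturated at $\Gamma_i$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_i$, and let $S\subset\bP(U)$ be the set of lines saturated at $\Gamma$. We have to show that the loop $y\mapsto W_y$ is contractible in $S$. This loop is the image of the diagonal of the torus $\Gamma^{N-1}$ under the continuous map
\[
\Gamma^{N-1}\ni\by\longmapsto W(\by)\in S.
\]
The fundamental group of the torus is generated by the coordinate circles, and $W(\by)$ is symmetric in the $y_j$. It therefore suffices to contract in $S$ the loop $y\mapsto W(\be,y)$, where $\be\in\Gamma^{N-2}$ is fixed.

The space $W(\be)$ has codimension at most $N-2$ in $U$, and the line $W(\be,y)$ has codimension at most $1$ in $W(\be)$. Hence $\dim W(\be)=2$, and our loop runs in the circle $\bP(W(\be))$. By Lemmas~\ref{L-sat} and~\ref{L-pencil}, it misses a point of this circle. Its image is thus an arc or a point, contained in $S$, and the loop contracts within its image.
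\end{proof}

\subsection{A vector field on the sphere}

The next lemma is purely topological.

\begin{lemma}\label{L-top}
One cannot assign to each $x\in\bS^2$ two disjoint, nonempty, connected open subsets $D(x),D'(x)$ of $\bS^2\setminus\{x\}$ with the following properties.
\begin{enumerate}[(a)]
\item Every compact subset of $D(x_0)\times D'(x_0)$ is contained in $D(x)\times D'(x)$ for all $x$ close enough to $x_0$.
\item The set $D'(x)\cup\{x\}$ lies in a connected subset of $\bS^2\setminus D(x)$, and the same holds with $D$ and $D'$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that such sets exist. Let $\sigma_x:\bS^2\setminus\{x\}\to x^\perp=T_x\bS^2$ be the stereographic projection from $x$, and put
\[
\tau_x(p,q)=\sigma_x(p)-\sigma_x(q)\in T_x\bS^2\setminus\{0\},\qquad(p,q)\in D(x)\times D'(x).
\]
Let $\gamma$ be a loop in $D(x)$ and let $q\in D'(x)$. By (b), $q$ and $x$ lie in the same component of $\bS^2\setminus\gamma$. So $\sigma_x(q)$ lies in the unbounded component of the complement of $\sigma_x(\gamma)$, and $\tau_x(\cdot,q)$ has winding number zero along $\gamma$. The same holds in the second variable. Therefore $\tau_x$ has a continuous argument
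\[
A_x:D(x)\times D'(x)\to\R,
\]
where oriented angles are measured from some reference direction in $T_x\bS^2$.

We now average this argument. By (a), there are a finite open cover $\{O_\alpha\}$ of $\bS^2$ and pairs $(p_\alpha,q_\alpha)$ which belong to $D(x)\times D'(x)$ for all $x\in O_\alpha$. Take a partition of unity $\{\chi_\alpha\}$ with $\supp\chi_\alpha\subset O_\alpha$. Let $X(x)\in T_x\bS^2$ be the unit vector with argument
\[
\sum_{\alpha\,:\,x\in O_\alpha}\chi_\alpha(x)\,A_x(p_\alpha,q_\alpha).
\]
Since $\sum_\alpha\chi_\alpha=1$, the vector $X(x)$ depends neither on the reference direction nor on the choice of the branch $A_x$.

To check that $X$ is continuous at $x_0$, take a reference direction which varies continuously near $x_0$. Choose a compact connected set $K\subset D(x_0)\times D'(x_0)$ containing all the pairs $(p_\alpha,q_\alpha)$ with $x_0\in\supp\chi_\alpha$. The other pairs do not contribute near $x_0$. By (a), $K\subset D(x)\times D'(x)$ for $x$ near $x_0$, and $\tau_x\to\tau_{x_0}$ uniformly on $K$ as $x\to x_0$. Since $K$ is connected, the branches can be chosen so that $A_x\to A_{x_0}$ uniformly on $K$. Hence $X(x)\to X(x_0)$.

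Thus $X$ is a continuous unit tangent vector field on $\bS^2$. No such field exists, by the hairy ball theorem \cite{Miln}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{T-nodal}]
By Proposition~\ref{P-lines}, it suffices to derive a contradiction from Assumptions~\ref{A-2}. Lemmas~\ref{L-cont} and~\ref{L-caps} give a continuous map $\bS^2\ni x\mapsto W_x\in\bP(U)$. The line $W_x$ is saturated at $x$ if $x\in\Omega$, and at $\Gamma_i$ if $x\in B_i$. By Lemma~\ref{L-sat}, its generators belong to $\cT$.

By Lemma~\ref{L-stab}, the pairs $(x,D)$, where $D$ is a nodal domain of $W_x$, form a $k$-sheeted covering of $\bS^2$: locally, a sheet consists of the nodal domains which contain a given point. This covering is trivial because $\bS^2$ is simply connected. Choose two distinct sheets $D(x)$ and $D'(x)$. By Lemma~\ref{L-stab} again, they satisfy condition (a) of Lemma~\ref{L-top}.

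Put $C_x=\{x\}$ if $x\in\Omega$, and $C_x=B_i$ if $x\in B_i$. The set $C_x$ is connected, contains $x$, and is disjoint from the nodal domains of $W_x$. By Lemma~\ref{L-sat}, it meets the closure of each of them. Hence $C_x\cup\overline{D'(x)}$ is a connected subset of $\bS^2\setminus D(x)$, and likewise with $D$ and $D'$ exchanged. This is condition (b), and Lemma~\ref{L-top} gives the contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
By Lemma~\ref{L-area}\,(i), Theorem~\ref{T-nodal} applies to the eigenspace of $\lambda_k$.
\end{proof}

\section{Conclusion}\label{S-conc}

Table~\ref{Tab-2} shows which parts of \cite{BH} correspond to our lemmas. The gap found by Berdnikov arises when turning numbers along several boundary components are added up, with signs which may cancel. It does not arise here, because Lemma~\ref{L-caps} fills in each hole separately and no turning number is computed.

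\begin{table}[htb]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Step & Sections of \cite{BH} & This paper\\
\hline
Rotating function arguments, combinatorial & 3.1, 4.2, 4.3, & Lemma~\ref{L-pencil}\\
types, labeling of nodal domains & 5.2, 5.5, 5.6 & \\
\hline
Continuity up to the boundary & 5.2, 5.8 & Lemma~\ref{L-cont}\\
\hline
Transitions of nodal patterns along the & 5.2, 5.3, 5.4 & Lemmas~\ref{L-caps}\\
boundary, and computation of the degree & & and \ref{L-top}\\
\hline
\end{tabular}
\smallskip
\caption{Corresponding steps of the two proofs}\label{Tab-2}
\end{table}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The hypothesis $k\ge3$ enters in the last line of the proof of Lemma~\ref{L-pencil}, and it cannot be dropped. The spherical harmonics of degree $1$ form a space of dimension $3$, and each has two nodal domains.
\item The spherical harmonics of degree $2$ form a space of dimension $5$, and each has three or four nodal domains. So Theorem~\ref{T-nodal} is sharp for $k=4$. In particular, the bound $k$ of \cite{CLZ} does not hold under the sole hypothesis of Theorem~\ref{T-nodal}.
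\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{Aron}
N.~Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. \emph{J. Math. Pures Appl. (9)} \textbf{36} (1957), 235--249.

\bibitem{BK}
S.~R. Bell and S.~G. Krantz, Smoothness to the boundary of conformal maps. \emph{Rocky Mountain J. Math.} \textbf{17} (1987), 23--40.

\bibitem{BH}
P.~B\'erard and B.~Helffer, Upper bounds on eigenvalue multiplicities for spheres and plane domains revisited. \emph{Mem. Eur. Math. Soc.}, to appear; arXiv:2202.06587, version of January 2026.

\bibitem{Berd}
A.~Berdnikov, Bounds on multiplicities of Laplace operator eigenvalues on surfaces. \emph{J. Spectr. Theory} \textbf{8} (2018), 541--554.

\bibitem{Bess}
G.~Besson, Sur la multiplicit\'e de la premi\`ere valeur propre des surfaces riemanniennes. \emph{Ann. Inst. Fourier (Grenoble)} \textbf{30} (1980), 109--128.

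\bibitem{CLZ}
Z.~Chen, C.-G. Long, and S.~Zhang, Sharp universal bound on the multiplicity of Dirichlet, Neumann, and Robin eigenvalues on bounded plane domains. 2026, arXiv:2611.39408.

\bibitem{Cheng}
S.~Y. Cheng, Eigenfunctions and nodal sets. \emph{Comment. Math. Helv.} \textbf{51} (1976), 43--55.

\bibitem{Cour}
R.~Courant, Ein allgemeiner Satz zur Theorie der Eigenfunktionen selbstadjungierter Differentialausdr\"ucke. \emph{Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.} (1923), 81--84.

\bibitem{FS}
A.~Fraser and R.~Schoen, Sharp eigenvalue bounds and minimal surfaces in the ball. \emph{Invent. Math.} \textbf{203} (2016), 823--890.

\bibitem{HHN}
M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, and N.~Nadirashvili, On the multiplicity of eigenvalues of the Laplacian on surfaces. \emph{Ann. Global Anal. Geom.} \textbf{17} (1999), 43--48.

\bibitem{HMN}
T.~Hoffmann-Ostenhof, P.~W. Michor, and N.~Nadirashvili, Bounds on the multiplicity of eigenvalues for fixed membranes. \emph{Geom. Funct. Anal.} \textbf{9} (1999), 1169--1188.

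\bibitem{Melas}
A.~D. Melas, On the nodal line of the second eigenfunction of the Laplacian in $\mathbf R^2$. \emph{J. Differential Geom.} \textbf{35} (1992), 255--263.

\bibitem{Miln}
J.~W. Milnor, \emph{Topology from the differentiable viewpoint}. Princeton University Press, Princeton, NJ, 1997.

\bibitem{Nadi}
N.~S. Nadirashvili, Multiple eigenvalues of the Laplace operator (Russian). \emph{Mat. Sb. (N.S.)} \textbf{133(175)} (1987), 223--237.

\bibitem{Sev}
B.~S\'evennec, Multiplicity of the second Schr\"odinger eigenvalue on closed surfaces. \emph{Math. Ann.} \textbf{324} (2002), 195--211.

\end{thebibliography}

\end{document}
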